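\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\MH}{\widetilde H}
\newcommand{\Rise}{\mathrm{Rise}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\minimaj}{\mathrm{minimaj}}
\newcommand{\miniword}{\mathrm{miniword}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\ga}{\gamma}

\title{A short proof of the Extended Delta Conjecture\\ when $q$ or $t$ is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

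\begin{document}
\maketitle

\begin{abstract}
\noindent
Qiu and Wilson proved the valley version of the Extended Delta Conjecture at $q=0$ and at $t=0$ by showing that four statistics on extended ordered multiset partitions are equidistributed. Their argument builds on the equidistribution theorems of Wilson and of Rhoades, on bijections of Haglund, Remmel and Wilson, and on the rise case, due to D'Adderio, Iraci and Vanden Wyngaerd. We give a short proof that assumes none of these results. For each statistic, a triangular $q$-binomial sum of generating functions equals the same explicit product. The $q$-Vandermonde identity then identifies the common distribution with the specialization of $\Delta'_{e_k}\Delta_{h_r}e_n$.
\end{abstract}

\section{Introduction}

By a theorem of Haiman \cite{Haiman}, the module of diagonal harmonics has bigraded Frobenius characteristic $\nabla e_n$. The \emph{Shuffle Theorem} of Carlsson and Mellit \cite{CM} writes this symmetric function as a sum over parking functions. The \emph{Delta Conjecture} of Haglund, Remmel and Wilson \cite{HRW} gives two such sums for $\Delta'_{e_k}e_n$, one with decorated rises and one with decorated valleys. The first was extended to parking functions with zero labels in \cite{HRW}, and the second by Qiu and Wilson \cite{QW}. In the notation of Section 2, the extensions read as follows.

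\begin{conjecture}[Extended Delta Conjecture]\label{conj}
For $n>k\ge0$ and $r\ge0$,
\[
\Delta'_{e_k}\Delta_{h_r}e_n=\Rise_{r;n,k}[X;q,t]=\Val_{r;n,k}[X;q,t].
\]
\end{conjecture}

The main result of \cite{QW} is the next theorem. Its part about rises is due to D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV}.

\begin{theorem}[Qiu and Wilson]\label{thm:main}
For $n>k\ge0$ and $r\ge0$,
\begin{multline*}
\Rise_{r;n,k}[X;q,0]=\Rise_{r;n,k}[X;0,q]=\Val_{r;n,k}[X;q,0]=\Val_{r;n,k}[X;0,q]\\
=\Delta'_{e_k}\Delta_{h_r}e_n\big|_{t=0}=\Delta'_{e_k}\Delta_{h_r}e_n\big|_{q=0,\,t=q}.
\end{multline*}
\end{theorem}

Its combinatorial core concerns the extended ordered multiset partitions of Section 3.

\begin{theorem}[Qiu and Wilson]\label{thm:equi}
For $r\ge0$, $K\ge1$ and any weak composition $\beta$,
\[
D^{\inv}_{r;\beta,K}(q)=D^{\dinv}_{r;\beta,K}(q)=D^{\maj}_{r;\beta,K}(q)=D^{\minimaj}_{r;\beta,K}(q).
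\]
\end{theorem}

The proof in \cite{QW} passes from parking functions to partitions by the bijections of \cite{HRW}. It then extends the three insertion algorithms of Wilson \cite{Wilson}, applies the equidistribution theorem and the switch maps of Rhoades \cite{Rhoades}, and reaches the delta operators through \cite{DIV}. For $r=0$, Benkart et al.\ \cite{crystal} treat minimaj by crystals, and Iraci, Nadeau and Vanden Wyngaerd \cite{INV} unify rises and valleys at $t=0$ by Smirnov words. Conjecture \ref{conj} has since been proved in full. The rise version is due to Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, and the valley version to Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}, using a reduction from \cite{IV}. These results imply Theorem \ref{thm:main}, but they rely on the elliptic Hall algebra and the Dyck path algebra.

We prove both theorems directly, importing only the classical identities listed in Section 2. The key is Theorem \ref{thm:key}. Once the minimum of the last block is fixed, one $q$-binomial sum over the number of blocks equals the same product for all four statistics. For inv and minimaj this is a telescoping sum, for maj it is a change of variables, and dinv reduces to inv. The letter $0$ needs no special treatment, and no symmetry has to be established in advance.

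Several ingredients have precedents. Garsia, Haglund, Remmel and Yoo \cite{GHRY} proved the case $r=0$ by expanding both sides in evaluations of a Cauchy kernel, and Section 5 follows that idea. Without the condition on the last block, our product formula is equivalent to an expansion that they derive from the Hall--Littlewood formula of \cite{HRS}. Our encoding of rows by integers is in the spirit of the affine permutations of \cite{GMV}, and it takes the place of the cyclic shift of letters in \cite{Rhoades}. Other debts are noted where they occur.

Section 2 fixes notation. Section 3 translates the four specializations into statistics on ordered multiset partitions. Section 4 proves the product formula and Theorem \ref{thm:equi}, and Section 5 proves Theorem \ref{thm:main}. Section 6 records a closed formula and a question.

\section{Background}

We write $[j]_q=1+q+\dots+q^{j-1}$ and $(z;q)_\ell=(1-z)(1-zq)\cdots(1-zq^{\ell-1})$. The $q$-binomial theorem states that
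\begin{equation}\label{eq:gamma}
\prod_{i=0}^{j-1}(1+q^iz)=\sum_{k\ge0}\ga_{j,k}z^k,\qquad\text{where}\quad
\ga_{j,k}:=e_k(1,q,\dots,q^{j-1})=q^{\binom k2}\qb jk .
\end{equation}
Since $\ga_{j,j}\ne0$ and $\ga_{j,k}=0$ for $k>j$, a sequence $A_0,A_1,\dots$ is determined by the sums $\sum_k\ga_{j,k}A_k$ for $j\ge0$. We call this fact \emph{triangularity}. We also use $h_r(1,q,\dots,q^{\ell-1})=\qb{\ell+r-1}{r}$ and the $q$-Vandermonde identity in the form
\begin{equation}\label{eq:vdm}
\sum_{k\ge0}q^{k(k+r)}\qb{j}{k+r}\qb{\ell-1}{k}=\qb{j+\ell-1}{\ell+r-1}\qquad(j,r\ge0,\ \ell\ge1).
\end{equation}

For symmetric functions and plethystic notation we follow \cite{Hbook}. Let $a,l,a',l'$ be the arm, leg, coarm and coleg of a cell of a partition $\mu$. With sums and products over the cells of $\mu$, put $M=(1-q)(1-t)$ and
\[
B_\mu=\sum q^{a'}t^{l'},\qquad
\Pi_\mu=\prod_{(a',l')\ne(0,0)}(1-q^{a'}t^{l'}),\qquad
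w_\mu=\prod(q^{a}-t^{l+1})(t^{l}-q^{a+1}).
\]
The modified Macdonald polynomials $\MH_\mu[X;q,t]$ have coefficients in $\mathbb Z[q,t]$ and satisfy $\MH_{\mu'}[X;q,t]=\MH_\mu[X;t,q]$. The delta operators are defined by $\Delta_f\MH_\mu=f[B_\mu]\MH_\mu$ and $\Delta'_f\MH_\mu=f[B_\mu-1]\MH_\mu$. We need the following standard identities for $n\ge1$; see \cite{GH} or \cite[Section 2]{GHRY}.
\begin{gather}
e_n\Big[\frac{XY}{M}\Big]=\sum_{\mu\vdash n}\frac{\MH_\mu[X]\MH_\mu[Y]}{w_\mu},\qquad
\MH_\mu[1-z]=\prod(1-zq^{a'}t^{l'}),\label{eq:cauchy}\\
e_n[X]=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\MH_\mu[X].\label{eq:en}
\end{gather}

Throughout, we fix $m\ge1$ and use the \emph{letters} $0,1,\dots,m$, with $X=x_1+\dots+x_m$. Nothing is lost, since $m$ is arbitrary. The variable $x_0$ will count zeros.

A \emph{parking function} $\PF$ with $L\ge1$ rows is a Dyck path with a letter $\ell_i$ in row $i$, such that letters increase strictly up each column. In terms of the row areas $a_i\ge0$, this means that $a_1=0$, that $a_i\le a_{i-1}+1$, and that $\ell_i>\ell_{i-1}$ whenever $a_i=a_{i-1}+1$. Row $i$ \emph{attacks} a row $i'>i$ if
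\[
a_i=a_{i'}\text{ and }\ell_i<\ell_{i'},\qquad\text{or}\qquad a_i=a_{i'}+1\text{ and }\ell_i>\ell_{i'}.
\]
Let $d_i$ be the number of rows attacked by row $i$. Put $\area(\PF)=\sum a_i$, $\dinv(\PF)=\sum d_i$ and $x^\PF=\prod x_{\ell_i}$. A row $i\ge2$ is a \emph{rise} if $a_i=a_{i-1}+1$. It is a \emph{contractible valley} if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $\ell_i>\ell_{i-1}$. We may \emph{decorate} a set $R$ of rises or a set $V$ of contractible valleys, and then
\[
\area^-(\PF,R)=\sum_{i\notin R}a_i,\qquad \dinv^-(\PF,V)=\sum_{i\notin V}d_i-|V|.
\]
For $k\ge0$ and a letter $a$, define
\[
\mathcal R_{k,a}(q,t)=\sum_{(\PF,R)}q^{\dinv(\PF)}t^{\area^-(\PF,R)}x^\PF,\qquad
\mathcal V_{k,a}(q,t)=\sum_{(\PF,V)}q^{\dinv^-(\PF,V)}t^{\area(\PF)}x^\PF.
\]
Here the sums run over decorated parking functions of all sizes with $\ell_1=a$ and exactly $k+1$ undecorated rows.

The sums in Conjecture \ref{conj} run over parking functions with $n$ positive letters, $r$ zeros, $\ell_1\ne0$ and $n-k-1$ decorations, with $x_0$ set to $1$. These have $k+r+1$ undecorated rows. So, writing $\langle F\rangle_{r,n}$ for the part of degree $n$ in $X$ of the coefficient of $x_0^r$ in $F$, we have
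\begin{equation}\label{eq:RV}
\Rise_{r;n,k}[X;q,t]=\Big\langle\sum_{a=1}^m\mathcal R_{k+r,a}(q,t)\Big\rangle_{r,n},\qquad
\Val_{r;n,k}[X;q,t]=\Big\langle\sum_{a=1}^m\mathcal V_{k+r,a}(q,t)\Big\rangle_{r,n}.
\end{equation}

\section{Extended ordered multiset partitions}

\subsection{Four statistics}

An \emph{ordered multiset partition} is a sequence $\pi=B_1/\cdots/B_K$ of nonempty sets of letters, called \emph{blocks}. Put $x^\pi=\prod_i\prod_{c\in B_i}x_c$, and let $B_i^h$ be the $h$th smallest entry of $B_i$, when it exists. A \emph{descent} of a word $w$ is a position $e$ with $w_e>w_{e+1}$, and $\maj(w)$ is the sum of the descents.

\begin{itemize}
\item $\inv(\pi)$ counts the triples $(c,i,i')$ with $i<i'$, $c\in B_i$ and $c>\min B_{i'}$.
\item $\dinv(\pi)$ is the number of triples $(h,i,i')$ with $i<i'$ and $B_i^h>B_{i'}^h$, plus the number with $i<i'$ and $B_i^h<B_{i'}^{h+1}$.
\item Let $\sigma(\pi)$ be the word that lists $B_1,\dots,B_K$, each in decreasing order. Then $\maj(\pi)$ is the sum, over the descents $e$ of $\sigma(\pi)$, of the number of blocks that end at a position $\le e$.
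\item Arrange the blocks from right to left. The block $B_K$ is increasing. If $B_{i+1}$ now begins with $c$, then $B_i$ follows the order $c+1,\dots,m,0,\dots,c$. The resulting word is $\miniword(\pi)$, and $\minimaj(\pi)=\maj(\miniword(\pi))$.
\end{itemize}

For example, $\pi=02/13/12$ has $\sigma(\pi)=203121$ and $\miniword(\pi)=023112$. Its dinv is $4$, and the other three statistics equal $3$.

The set $\OP_{r;\beta,K}$ of \emph{extended} ordered multiset partitions consists of the $\pi$ with $K$ blocks, $x^\pi=x_0^rx_1^{\beta_1}\cdots x_m^{\beta_m}$ and $0\notin B_K$. Let $D^\stat_{r;\beta,K}(q)$ be the sum of $q^{\stat(\pi)}$ over this set.\footnote{Our dinv is that of \cite{Wilson}. In the arXiv version of \cite{QW}, the second inequality in the definition of dinv is printed reversed, and the number of blocks attached to $\Rise_{r;n,k}$ and $\Val_{r;n,k}$ is printed as $k+1$ in place of $k+r+1$.} We shall work with the finer sums
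\[
G^\stat_{k,a}:=\sum_{\substack{\pi=B_1/\cdots/B_{k+1}\\ \min B_{k+1}=a}}q^{\stat(\pi)}x^\pi .
\]
Thus $D^\stat_{r;\beta,k+1}(q)$ is the coefficient of $x_0^rx^\beta$ in $\sum_{a=1}^mG^\stat_{k,a}$.

\subsection{Chains}

Let $N=m+1$. Every integer $u\ge0$ can be written uniquely as $u=hN+m-c$, with a \emph{level} $h\ge0$ and a \emph{letter} $c$. Give it the weight $y_u=q^hx_c$. Then
\[
(y_0,y_1,y_2,\dots)=(x_m,\dots,x_0,\ qx_m,\dots,qx_0,\ q^2x_m,\dots),\qquad y_{u+N}=qy_u.
\]
Intervals such as $[s,s+N)$ are sets of integers.

A \emph{chain} is a sequence $b=(b_1,\dots,b_L)$ with $0\le b_i-b_{i-1}<N$ for all $i$, where $b_0=0$. The interval $[b_{i-1},b_{i-1}+N)$ carries each letter exactly once. Hence each word $w$ is spelled \emph{backwards} by a unique chain. The term $b_1$ has level $0$, and the level goes up by one exactly when the letter increases. Therefore
\begin{equation}\label{eq:level}
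\text{the term carrying $w_e$ has level equal to the number of descents of $w$ at positions $\ge e$.}
\end{equation}
In particular, the levels add up to $\maj(w)$.

A \emph{marked chain} of length $K$ is a chain $b=(b_1,\dots,b_K)$ together with a subset $S\subseteq[0,b_K)$. Its weight is $y_{b_1}\cdots y_{b_K}\prod_{v\in S}y_v$.

\begin{lemma}\label{lem:mini}
Ordered multiset partitions $\pi$ with $K$ blocks are in bijection with marked chains $(b,S)$ of length $K$. The weight of $(b,S)$ is $q^{\minimaj(\pi)}x^\pi$, and $b_1=m-\min B_K$.
\end{lemma}

\begin{proof}
For $i=1,\dots,K$ in turn, let $C_i$ be the subset of $[b_{i-1},b_{i-1}+N)$ that carries the letters of $B_{K+1-i}$, and put $b_i=\max C_i$. The rest of $C_i$ is an arbitrary subset of $[b_{i-1},b_i)$. So taking $S=\bigcup_i(C_i\setminus\{b_i\})$ gives a bijection.

If $b_{i-1}$ has letter $c$, then $[b_{i-1},b_{i-1}+N)$ carries the letters $c,\dots,0,m,\dots,c+1$ in this order, and $c=m$ when $i=1$. Listing $C_1,\dots,C_K$, each in increasing order, therefore gives the chain that spells $\miniword(\pi)$ backwards. By \eqref{eq:level}, its levels add up to $\minimaj(\pi)$.
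\end{proof}

\subsection{Parking functions at $q=0$ or $t=0$}

Encode row $i$ of a parking function by the integer $u_i=a_iN+m-\ell_i$, and put $u_0=0$. We have $u_i-u_{i'}=(a_i-a_{i'})N+(\ell_{i'}-\ell_i)$ and $|\ell_{i'}-\ell_i|<N$. So the definitions of Section 2 become the following.
\begin{itemize}
\item Parking functions are the sequences of integers $u_1,\dots,u_L\ge0$ with $u_i<u_{i-1}+N$ for all $i$, and $q^{\area(\PF)}x^\PF=y_{u_1}\cdots y_{u_L}$.
\item Row $i$ is a contractible valley exactly when $u_i<u_{i-1}$.
\item Row $i$ attacks a row $i'>i$ exactly when $u_{i'}<u_i<u_{i'}+N$.
\end{itemize}
Call a row a \emph{record} if no earlier row has a strictly larger value of $u$.

\begin{lemma}\label{lem:rec}
We have $\dinv(\PF)=0$ if and only if $u$ is a chain. Moreover $\dinv^-(\PF,V)\ge0$, with equality if and only if $V$ is the set of non-records and each non-record is attacked by exactly one record.
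\end{lemma}

\begin{proof}
A record is never attacked and is not a contractible valley. Suppose $i'$ is not a record, and let $i<i'$ be the first row with $u_i>u_{i'}$. Then $i$ is a record, and it attacks $i'$ because $u_i<u_{i-1}+N\le u_{i'}+N$. So $\dinv(\PF)=0$ exactly when all rows are records, which is the first claim. If $Z$ is the set of non-records, then $V\subseteq Z$ and
\[
\sum_{i\notin V}d_i\ \ge\ \sum_{i\notin Z}d_i\ \ge\ |Z|\ \ge\ |V|.
\]
The second claim follows.
\end{proof}

\begin{lemma}\label{lem:val}
Pairs $(\PF,V)$ with $K$ undecorated rows and $\dinv^-(\PF,V)=0$ are in bijection with marked chains $(b,S)$ of length $K$. Here $b$ lists the values $u_i$ of the undecorated rows, and $S$ consists of those of the decorated rows, which are distinct.
\end{lemma}

\begin{proof}
Cut $u$ before each undecorated row. This gives $K$ strictly decreasing runs, with first terms $b_1,\dots,b_K$. By Lemma \ref{lem:rec}, the pairs in question are obtained by choosing a chain $b$ and then filling up run $i$, for each $i$, with any set of integers $v\ge0$ that satisfy the following conditions:
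\begin{enumerate}
\item[(a)] $v<b_i$;
\item[(b)] $i=K$ or $b_{i+1}<v+N$;
\item[(c)] exactly one of the terms $b_1,\dots,b_i$ lies strictly between $v$ and $v+N$.
\end{enumerate}
Indeed, (b) is the parking function inequality between consecutive runs, and (c) says that exactly one record attacks $v$. It remains to show that each $v\in[0,b_K)$ satisfies (a)--(c) for exactly one $i$.

Let $s$ be the least index with $b_s>v$. Then $b_s<b_{s-1}+N\le v+N$, and (a) says that $i\ge s$. If $s<K$ and $b_{s+1}<v+N$, then (c) forces $i=s$, and this $i$ satisfies (b). Otherwise (c) holds for all $i\ge s$, and among these (b) holds only for $i=K$.
\end{proof}

The next theorem refines a result of \cite{HRW} by the letter in the first row, as in \cite{QW}. The first three bijections in its proof are those of \cite{HRW}. Lemmas \ref{lem:mini} and \ref{lem:val} replace the fourth and most involved one.

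\begin{theorem}\label{thm:models}
For $k\ge0$ and any letter $a$,
\[
\mathcal R_{k,a}(q,0)=G^{\dinv}_{k,a},\quad
\mathcal R_{k,a}(0,q)=G^{\maj}_{k,a},\quad
\mathcal V_{k,a}(q,0)=G^{\inv}_{k,a},\quad
\mathcal V_{k,a}(0,q)=G^{\minimaj}_{k,a}.
\]
\end{theorem}

\begin{proof}
In the first three cases, cut the rows before each undecorated row, and call the resulting sets of letters $B_{k+1},\dots,B_1$ from bottom to top. In each case the letters increase within a piece, so $\ell_1=\min B_{k+1}$, and every $\pi$ arises exactly once.

If $\area^-(\PF,R)=0$, then the blocks are columns standing on the diagonal, and $B_i^h$ lies in a row of area $h-1$. The two kinds of attack are the two kinds of triple counted by $\dinv(\pi)$.

If $\dinv(\PF)=0$, then $u$ is a chain by Lemma \ref{lem:rec}. It spells a word $w$ backwards, and its rises are the descents of $w$. Choosing $R$ amounts to cutting $w$ into strictly decreasing blocks, so that $w=\sigma(\pi)$. The undecorated rows carry the last letters of the blocks. By \eqref{eq:level}, $\area^-(\PF,R)$ counts the pairs formed by the end of a block and a descent weakly to its right. This is $\maj(\pi)$.

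If $\area(\PF)=0$, then the contractible valleys are the rows with $\ell_i>\ell_{i-1}$, and the undecorated rows carry the minima of the blocks. A minimum attacks the rest of its own block, which accounts for $|V|$ attacks in all. It also attacks the larger entries of the blocks to its left in $\pi$. Hence $\dinv^-(\PF,V)=\inv(\pi)$.

Finally, by Lemmas \ref{lem:mini} and \ref{lem:val}, both sides of the last identity equal the total weight of the marked chains of length $k+1$ with $b_1=m-a$.
\end{proof}

\section{The identity $D^{\inv}_{r;\beta,K}=D^{\dinv}_{r;\beta,K}=D^{\maj}_{r;\beta,K}=D^{\minimaj}_{r;\beta,K}$}

For $s\ge0$, let $P(s)=\prod_{0\le u<s}(1+y_u)$. Since $y_{u+jN}=q^jy_u$, we have
\begin{equation}\label{eq:tel}
q^jy_uP(u+jN)=P(u+1+jN)-P(u+jN),
\end{equation}
so sums of such terms over consecutive $u$ telescope.

\begin{theorem}\label{thm:key}
Let $\stat$ be any of the four statistics, let $a$ be a letter, and put $p=m-a$. For all $j\ge0$,
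\begin{equation}\label{eq:key}
\sum_{k\ge0}\ga_{j,k}\,G^\stat_{k,a}\;=\;y_pP(p+jN)\;=\;x_a\prod_{c=0}^m\prod_{i=0}^{j-1}(1+q^ix_c)\prod_{c=a+1}^m(1+q^jx_c).
\end{equation}
\end{theorem}

By triangularity, \eqref{eq:key} shows that $G^\stat_{k,a}$ does not depend on $\stat$. Summing over $a\ge1$ and taking coefficients then proves Theorem \ref{thm:equi}. The second equality in \eqref{eq:key} is the definition of $P$. We prove the first for each statistic in turn.

\subsection{The sum for inv}

Appending a block with minimum $a$ creates one inversion for each earlier entry larger than $a$, as in the recursions of \cite{Rhoades,QW}. So define linear operators on polynomials by
\[
T_aF=x_a\prod_{c>a}(1+x_c)\cdot F(x_0,\dots,x_a,qx_{a+1},\dots,qx_m),\qquad T=T_0+\dots+T_m .
\]
Then $G^\inv_{k,a}=T_aT^k1$. Applying $T_a$ to $P(jN)=\prod_c\prod_{i<j}(1+q^ix_c)$ gives the product in \eqref{eq:key}, that is, $T_aP(jN)=y_pP(p+jN)$. Summing over $a$ and using \eqref{eq:tel}, we get
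\[
(1+q^jT)P(jN)=P((j+1)N).
\]
Since $P(0)=1$, it follows from \eqref{eq:gamma} that $P(jN)=\sum_k\ga_{j,k}T^k1$. Applying $T_a$ proves \eqref{eq:key}.

\subsection{The sum for dinv}

It suffices to show that inv and dinv have the same generating function on the partitions with prescribed minima $\min B_i=z_i$. We use the block labels of \cite{Wilson}.

Both statistics count pairs of unequal entries. Charge each pair to its larger entry. Under either statistic, the charge of the minimum $z_i$ is $|\{i'>i:z_{i'}<z_i\}|$.

Now build $\pi$ from its minima: for $c=1,\dots,m$ in turn, add $c$ to any subset of the $n_c$ blocks with $z_i<c$. At this stage we know the number $f_i$ of entries of $B_i$ smaller than $c$, and the $n_c$ available blocks are those with $f_i\ge1$. If $c$ is added to $B_i$, its charge is
\[
|\{i'>i:f_{i'}\ge1\}|\ \text{ for inv},\qquad
|\{i'>i:f_{i'}>f_i\}|+|\{i'<i:f_{i'}\ge f_i\}|\ \text{ for dinv}.
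\]
Each of these is the number of blocks before $B_i$ in a total order on the available blocks. For inv the order is from right to left. For dinv it is by decreasing $f_i$, with ties broken from left to right. So under either statistic the available blocks offer the charges $0,1,\dots,n_c-1$, and step $c$ multiplies the generating function by $\prod_{i<n_c}(1+q^ix_c)$. Hence $G^\dinv_{k,a}=G^\inv_{k,a}$.

\subsection{The sum for maj}

This case adapts the classical $P$-partition argument for the major index \cite[Section 3.15]{EC1}. By Theorem \ref{thm:models} and Lemma \ref{lem:rec}, $G^\maj_{k,a}$ counts rise-decorated chains by $\area^-$. If the last term of a chain has level $d$, its rises have levels $1,\dots,d$, once each. Hence
\[
G^\maj_{k,a}=\sum_b y_{b_1}\cdots y_{b_L}\,e_{L-1-k}(q^{-d},\dots,q^{-1}),
\]
where $b$ runs over the chains of all lengths $L$ with $b_1=p$, and $d$ is the level of $b_L$. As $\ga_{j,k}=e_k(1,\dots,q^{j-1})$, we obtain
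\[
\sum_k\ga_{j,k}G^\maj_{k,a}
=\sum_b y_{b_1}\cdots y_{b_L}\,e_{L-1}(q^{-d},\dots,q^{j-1})
=\sum_b\ \sum_{j=s_1>s_2>\dots>s_L\ge-d}y_p\prod_{i=2}^Lq^{s_i}y_{b_i}.
\]
Put $v_i=b_i+s_iN$. Every integer sequence $v$ with $v_1=p+jN$ has this form for a unique chain $b$ with $b_1=p$ and unique integers $s_i$, because a chain is determined by its residues modulo $N$. Since $0\le b_{i+1}-b_i<N$, we have $s_i>s_{i+1}$ if and only if $v_i>v_{i+1}$. Also $s_L\ge-d$ if and only if $v_L\ge0$. So the sum equals
\[
y_p\sum_{L\ge1}\ \sum_{p+jN>v_2>\dots>v_L\ge0}y_{v_2}\cdots y_{v_L}=y_pP(p+jN).
\]

\subsection{The sum for minimaj}

Let $U$ act on functions $g$ of an integer $s\ge0$ by $(Ug)(s)=\sum_{u=s}^{s+N-1}y_ug(u)$. In Lemma \ref{lem:mini}, summing over $S$ produces the factor $P(b_{k+1})$. Summing next over $b_{k+1},\dots,b_2$ gives
\[
G^\minimaj_{k,a}=y_p\,(U^kP)(p).
\]
Put $P_j(s)=P(s+jN)$. By \eqref{eq:tel} we have $(1+q^jU)P_j=P_{j+1}$, so $P_j=\sum_k\ga_{j,k}U^kP$ by \eqref{eq:gamma}. Evaluating at $p$ and multiplying by $y_p$ gives \eqref{eq:key}. This completes the proofs of Theorems \ref{thm:key} and \ref{thm:equi}. \qed

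\section{The identity $D_{r;n,k+r+1}=\Delta'_{e_k}\Delta_{h_r}e_n|_{t=0}$}

Fix $n\ge1$ and $r\ge0$, and put $D_{r;n,k+1}=\big\langle\sum_{a=1}^mG^\stat_{k,a}\big\rangle_{r,n}$ for any of the four statistics. This vanishes for $k<r$, since the $r$ zeros lie in distinct blocks other than the last.

Sum \eqref{eq:key} over $a\ge1$, that is, over $0\le p<m$. By \eqref{eq:tel}, the right side becomes
\[
q^{-j}\big(P(m+jN)-P(jN)\big)=q^{-j}\prod_{i<j}(1+q^ix_0)\cdot\Big(\prod_{c\ge1}\prod_{i\le j}(1+q^ix_c)-\prod_{c\ge1}\prod_{i<j}(1+q^ix_c)\Big).
\]
Applying $\langle\,\cdot\,\rangle_{r,n}$, we find that for all $j\ge0$,
\begin{equation}\label{eq:D}
\sum_{k\ge0}\ga_{j,k+r}\,D_{r;n,k+r+1}=q^{-j}\ga_{j,r}\Big(e_n\big[X[j+1]_q\big]-e_n\big[X[j]_q\big]\Big).
\end{equation}
The delta operators satisfy the same equations.

\begin{lemma}\label{lem:delta}
For all $j\ge0$, the sum $\sum_{k\ge0}\ga_{j,k+r}\,\Delta'_{e_k}\Delta_{h_r}e_n\big|_{t=0}$ equals the right side of \eqref{eq:D}.
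\end{lemma}

\begin{proof}
No factor of $w_\mu$ vanishes at $t=0$, so we may specialize \eqref{eq:cauchy} and \eqref{eq:en} term by term. If $\mu_1=\ell$, then at $t=0$ we have
\[
B_\mu=[\ell]_q,\qquad MB_\mu\Pi_\mu=(q;q)_\ell,\qquad \MH_\mu[1-z]=(z;q)_\ell .
\]
For $1\le\ell\le n$, put $W_\ell=(q;q)_\ell\sum_{\mu\vdash n,\,\mu_1=\ell}(\MH_\mu/w_\mu)|_{t=0}$. Applying the operators to \eqref{eq:en} and setting $t=0$ gives
\begin{equation}\label{eq:W1}
\Delta'_{e_k}\Delta_{h_r}e_n\big|_{t=0}=\sum_{\ell=1}^n q^{\binom{k+1}2}\qb{\ell-1}{k}\qb{\ell+r-1}{r}W_\ell .
\end{equation}
Taking $Y=1-q^j$ and $t=0$ in \eqref{eq:cauchy} gives $e_n[X[j]_q]=\sum_\ell\qb{j+\ell-1}{\ell}W_\ell$. By the $q$-Pascal rule, the right side of \eqref{eq:D} is therefore
\begin{equation}\label{eq:W2}
\sum_{\ell=1}^n\ga_{j,r}\qb{j+\ell-1}{\ell-1}W_\ell .
\end{equation}
Now multiply \eqref{eq:W1} by $\ga_{j,k+r}$ and sum over $k$. Since $\binom{k+r}2+\binom{k+1}2=\binom r2+k(k+r)$, identity \eqref{eq:vdm} shows that $W_\ell$ appears with coefficient
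\[
q^{\binom r2}\qb{j+\ell-1}{\ell+r-1}\qb{\ell+r-1}{r}=q^{\binom r2}\qb jr\qb{j+\ell-1}{\ell-1}.
\]
This agrees with \eqref{eq:W2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:RV} and Theorem \ref{thm:models}, the four combinatorial expressions all equal $D_{r;n,k+r+1}$. By \eqref{eq:D}, Lemma \ref{lem:delta} and triangularity, this is $\Delta'_{e_k}\Delta_{h_r}e_n|_{t=0}$. Exchanging $q$ and $t$ replaces $\mu$ by $\mu'$ in $\MH_\mu$, $B_\mu$, $\Pi_\mu$ and $w_\mu$. So \eqref{eq:en} shows that $\Delta'_{e_k}\Delta_{h_r}e_n$ is symmetric in $q$ and $t$, which gives the last equality.
\end{proof}

\section{Conclusion and future directions}

\subsection{The shared distribution}

Taking the coefficient of $x^\beta$ in \eqref{eq:D} and applying $q$-binomial inversion gives a closed form for the distribution in Theorem \ref{thm:equi}:
\[
D^\stat_{r;\beta,k+1}(q)=\sum_{j=0}^k(-1)^{k-j}q^{\binom{k-j}2-\binom k2-j}\qb kj\,\ga_{j,r}\Big(\prod_i\ga_{j+1,\beta_i}-\prod_i\ga_{j,\beta_i}\Big).
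\]
For example, $r=k=1$ and $\beta=(1,1)$ give $q^{-1}((1+q)^2-1)=2+q$. The three partitions are $0/12$, $01/2$ and $02/1$, with $0$, $0$ and $1$ inversions.

\subsection{Bijections}

Theorem \ref{thm:key} shows that the four statistics remain equidistributed when the minimum of the last block is prescribed. Our argument passes through a triangular system, so it is not bijective.

\begin{problem}
Use marked chains to give a direct bijection that sends minimaj to inv and preserves the content, the number of blocks and the minimum of the last block.
\end{problem}

\end{document}
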